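\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,braket,booktabs,indentfirst}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Frac}{Frac}

\title{Shortest Spacetime Path Integrals for Arbitrary Entangled States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The correlations of any pure two-qubit state, and of the GHZ state, can be computed from two spacetime histories per outcome. This paper extends that result to every pure state of any number of qubits or higher-dimensional systems, and determines exactly how many histories are required. For a genuinely entangled state the answer is its tensor rank. An explicit post-selected geometry of two-photon sources, beamsplitters and phase plates attains this number. No shorter sum exists, even if the amplitudes follow arbitrary local rules and only the probabilities have to be correct. The $N$-qubit W state therefore needs exactly $N$ histories, the triangle network needs seven, and almost every state of $N\ge5$ qubits needs $\lceil 2^N/(N+1)\rceil$. When the rank is at least three, the probabilities also force any sum with analytic local factors to equal the quantum amplitude, up to local phases and complex conjugation.
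\end{abstract}

\section{Introduction}

An entangled wavefunction cannot be drawn in ordinary space, but the individual terms of its path integral can. Each term is a ``history'', a collection of particle paths running from the sources to the detectors \cite{Feynman,Sinha}. Tyagi and Wharton \cite{TW} showed that two such histories per outcome account for all local measurements on any pure two-qubit state, and also on the three-qubit GHZ state. They left the general $N$-qubit state as an open problem. Wharton and Liu \cite{WL} later added joint measurements, using idealized nonlinear crystals, and treated entanglement swapping and the triangle network.

The existence of \textit{some} sum over histories for every state follows from known results, since optics with post-selection can prepare any state \cite{KLM,FMC,Aralov}. Histories of photon-pair experiments have also been studied as perfect matchings of a graph \cite{KGZ}. However, the accounts in \cite{TW} are useful because their sums are so short, and the general preparation schemes are not designed to preserve this feature. One would like to know the shortest spacetime account that a given state allows.

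The central result of this paper is an exact answer, for every pure state. It is expressed through the tensor rank, the least number of product vectors that add up to the state. This is an established measure of entanglement \cite{EB}, and a state of rank $K$ is known to be obtainable by local filtering of a $K$-level GHZ state \cite{CDS}. Our geometry carries out that idea with the optical elements of \cite{TW}, arranged so that each product vector is supplied by exactly one history.

The harder task is to show that nothing shorter will do. A sum over histories only has to reproduce probabilities, so its overall phase may depend on all of the measurement settings in any way. For a finite table of amplitudes, this freedom can lower the rank. For example, the $4\times4$ matrix with zeros on the diagonal and ones elsewhere has rank four, but suitable phases reduce it to two \cite{GG}. We prove that no such saving survives for a genuinely entangled state once the settings can be varied continuously. The proof rests on an irreducibility property of multilinear forms. Its closest relative known to us is the theorem of Ehrenfeucht and Pe\l czy\'nski that $f(x)+g(y)+h(z)$ is irreducible for nonconstant complex polynomials $f,g,h$, which Schinzel extended to rational functions \cite{Schinzel}.

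The next section develops a measurement device with many input paths. Section \ref{sec:N} states the main result and constructs the geometry for an arbitrary state. Section \ref{sec:short} proves that this geometry is optimal, and Section \ref{sec:ex} works out examples. The scope of these results is discussed in Section \ref{sec:disc}.

\section{Single-Photon Measurements}\label{sec:device}

The device of \cite{TW} has two input paths, which stand for two orthogonal states. The shortest expansion of a state usually involves non-orthogonal vectors, so we need a device whose inputs can stand for any list of states.

\subsection{Quantum Probabilities}

Let $\ket{\varphi_1},\dots,\ket{\varphi_K}$ be unit vectors in $\C^d$, with $d=2$ for a qubit. A photon on input path $r$ is to represent $\ket{\varphi_r}$. The setting is an orthonormal basis $\ket{e_1},\dots,\ket{e_d}$. If the photon arrives with amplitudes $a_r$, we want detector $o$ to fire with probability
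\begin{equation}\label{eq:target}
P(o)=\frac1K\Big|\sum_{r=1}^K a_r\braket{e_o|\varphi_r}\Big|^2 .
\end{equation}
This describes the fixed filter $V=K^{-1/2}\sum_r\ket{\varphi_r}\bra{r}$, followed by an ideal measurement. The photon may be lost, but the chance of this does not depend on the setting.

\subsection{Measurement Device}

Given a unit vector $v\in\C^m$, send a path through a row of $m-1$ beamsplitters with reflectivities
\begin{equation}
R_l=\frac{|v_l|^2}{|v_l|^2+\dots+|v_m|^2},
\end{equation}
taking $R_l=0$ if the denominator vanishes. The $l$th reflection is output $l$, and the last transmission is output $m$. There is one route to output $l$, and its amplitude has modulus $|v_l|$. A phase plate on that output makes the amplitude exactly $v_l$. We call this arrangement a \textit{fan}. A fan with all $v_l=m^{-1/2}$, used in reverse, will be called a \textit{funnel}. It joins each of $m$ inputs to a common output by one route of amplitude $m^{-1/2}$. Photons that leave by its other ports are discarded.

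The device sends input $r$ into an adjustable fan with $v_o=\braket{e_o|\varphi_r}$. (For a qubit this is one beamsplitter and two phase plates.) The $K$ outputs labeled $o$ are then funneled to detector $o$. Exactly one route leads from input $r$ to detector $o$, and it has amplitude
\begin{equation}\label{eq:device}
K^{-1/2}\braket{e_o|\varphi_r}.
\end{equation}
Adding the contributions of the $K$ inputs gives Eqn.~(\ref{eq:target}).

\section{The $N$-Qubit Path Integral}\label{sec:N}

\subsection{Quantum Mechanical Probabilities}

Nothing below is special to qubits, so we allow $N\ge2$ parties of any finite dimensions $d_j$. A normalized pure state can be expanded as
\begin{equation}\label{eq:expand}
\ket\psi=\sum_{r=1}^K c_r\ket{\varphi_{r1}}\otimes\dots\otimes\ket{\varphi_{rN}},
\end{equation}
with unit vectors $\ket{\varphi_{rj}}$ and $c_r\ne0$. The least possible $K$ is the tensor rank, $\rk\psi$. If party $j$ measures in the basis $\ket{e^j_o}$, the Born rule gives
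\begin{equation}\label{eq:born}
P(o_1,\dots,o_N)=\Big|\sum_{r=1}^K c_r\prod_{j=1}^N\braket{e^j_{o_j}|\varphi_{rj}}\Big|^2 .
\end{equation}

A state of two or more parties is \textit{genuinely entangled} if it does not factor across any division of the parties. Every state can be written as $\psi_1\otimes\dots\otimes\psi_m$, where each block $\psi_i$ is either genuinely entangled or belongs to a single party. With a star denoting complex conjugation of the coefficients, define
\begin{equation}\label{eq:rho}
\rho(\psi)=\min\big\{\rk(\chi_1\otimes\dots\otimes\chi_m)\;:\;\chi_i=\psi_i\text{ or }\psi_i^*\big\}.
\end{equation}
For a genuinely entangled state, $\rho(\psi)=\rk\psi$.

\medskip
\noindent\textbf{Main result.} \textit{For every pure state $\psi$, the least number of spacetime histories per outcome that reproduces Eqn.~(\ref{eq:born}) for all settings is exactly $\rho(\psi)$.}
\medskip

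Post-selection is permitted, provided that its success probability does not depend on the settings. The full class of allowed sums is defined in Section \ref{sec:general}. The rest of this section shows that $\rho(\psi)$ histories suffice.

\subsection{Many-Photon Experimental Geometry}

Place a two-photon source $E_{rj}$ in each cell of an array with $K$ rows and $N$ columns. As in \cite{TW}, each source emits its photons either on two solid lines or on two dashed lines. We give the dashed lines probability $\epsilon=1/K$. Each column also has one \textit{selector} photon, which can come from a further source that always uses its solid lines and whose other photon is ignored.

Each cell contains two herald detectors, $C_{rj}$ and $D_{rj}$. In front of each herald is a beamsplitter of reflectivity $\epsilon$ with two inputs. One input reaches the herald by transmission and the other by reflection, and the remaining output is discarded. Column $j$ ends in the device of Section \ref{sec:device}, built for the states $\ket{\varphi_{1j}},\dots,\ket{\varphi_{Kj}}$. The lines are connected as shown in Table \ref{tab}.

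\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Photon & Solid line leads to & Dashed line leads to\\
\midrule
First photon of $E_{rj}$ & $C_{rj}$, by transmission & $C_{r,j+1}$, by reflection\\
Second photon of $E_{rj}$ & $D_{rj}$, by transmission & input $r$ of device $j$\\
\bottomrule
\end{tabular}
\caption{The connections for one source. Column $N+1$ means column $1$.}
\label{tab}
\end{table}

Selector photon $j$ enters a fan whose $r$th output leads to $D_{rj}$ by reflection. The amplitudes of these fans are
\begin{equation}
v_{r1}=\frac{c_r}{\|c\|},\qquad v_{rj}=\frac1{\sqrt K}\quad(j\ge2),
\end{equation}
where $\|c\|^2=\sum_r|c_r|^2$. All photons are identical, and the optical path lengths are equalized.

A run is accepted when all $2KN$ heralds fire, together with one detector in each device. Each herald plays the role of the central detector in the GHZ geometry of \cite{TW}, forcing two independent choices to agree.

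\subsection{Rules for the Path Integral}

We use the usual rules \cite{Sinha,TW}. The amplitude of a history is the product of the following factors.

\textbf{1. Sources}: $\sqrt{1-\epsilon}$ for each solid emission in the array, and $\sqrt\epsilon$ for each dashed emission.

\textbf{2. Beamsplitters}: $i\sqrt R$ for each reflection, and $\sqrt{1-R}$ for each transmission.

\textbf{3. Phase plates}: $e^{i\beta}$ for each passage through a plate of angle $\beta$.

The probability of an outcome is the squared modulus of the summed amplitudes of its histories. This is then divided by the probability $p$ that the run is accepted.

\subsection{Path Integral Calculations}

We first list the accepted histories. There are $2KN+N$ photons, and the same number of detectors must fire. No photon can therefore be discarded, and exactly one photon arrives at each herald beamsplitter.

Let $n_{rj}=1$ if $E_{rj}$ emits on its dashed lines, and $n_{rj}=0$ otherwise. Let $s_{rj}=1$ if selector $j$ goes to row $r$, and $s_{rj}=0$ otherwise. Counting the photons at $C_{rj}$ and at $D_{rj}$ gives
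\begin{equation}
(1-n_{rj})+n_{r,j-1}=1,\qquad (1-n_{rj})+s_{rj}=1 .
\end{equation}
By the first equation, each row is entirely solid or entirely dashed. By the second, a row is dashed precisely when the selectors go to it. A selector goes to only one row, so exactly one row $r$ is dashed.

Every device then receives one photon at input $r$, and that photon has only one route to the detector which fires. Each outcome thus has exactly $K$ histories, one for each row.

Now consider the amplitude of history $r$. Each of the $N(K-1)$ solid cells contributes one emission and two transmissions, for a factor $(1-\epsilon)^{3/2}$. Each dashed cell contributes an emission, the reflection of its first photon, the path of a selector, and the device factor (\ref{eq:device}). Altogether,
\begin{align}
\mathcal E^r_{o_1\dots o_N}&=(1-\epsilon)^{3N(K-1)/2}\prod_{j=1}^N\sqrt\epsilon\,\big(i\sqrt\epsilon\big)\big(v_{rj}\,i\sqrt\epsilon\big)\frac{\braket{e^j_{o_j}|\varphi_{rj}}}{\sqrt K}\nonumber\\
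&=(-1)^N\sqrt p\;c_r\prod_{j=1}^N\braket{e^j_{o_j}|\varphi_{rj}},\label{eq:amp}
\end{align}
where
\begin{equation}\label{eq:p}
p=\Big(1-\frac1K\Big)^{3N(K-1)}\frac{K^{1-5N}}{\|c\|^2}\;\ge\;\frac{e^{-3N}K^{1-5N}}{\|c\|^2}.
\end{equation}
(For $K=1$ the first factor is $1$.) Summing Eqn.~(\ref{eq:amp}) over $r$ and squaring gives $p$ times Eqn.~(\ref{eq:born}). The Born probabilities add to one, so $p$ is the acceptance probability for every setting, and the accepted runs have exactly the quantum statistics.

Finally, build the geometry from a shortest expansion of a state $\chi_1\otimes\dots\otimes\chi_m$ attaining the minimum in Eqn.~(\ref{eq:rho}). In each block with $\chi_i=\psi_i^*$, let the devices use the complex conjugates of the chosen bases. This conjugates the amplitude of that block and leaves the probabilities of $\psi$ intact. The resulting geometry has $\rho(\psi)$ histories per outcome.

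\section{The Shortest Path Integral}\label{sec:short}

\subsection{General Sums over Histories}\label{sec:general}

It is enough to consider the single outcome $o_1=\dots=o_N=1$. For each nonzero vector $x_j\in\C^{d_j}$, pick a setting of device $j$ whose bra $\bra{e^j_1}$ has components $x_j/|x_j|$. The Born probability is then $|\Psi|^2/\prod_j|x_j|^2$, where
\begin{equation}
\Psi(x_1,\dots,x_N)=\sum_{b_1,\dots,b_N}\psi_{b_1\dots b_N}\,x_{1,b_1}\cdots x_{N,b_N}.
\end{equation}

The setting of a device changes the action of a history only within that device. Since the action is additive, the amplitude of a history is a product of a constant and one factor for each setting. Absorbing the constant, a sum over $H$ histories takes the form
\begin{equation}\label{eq:F}
F=\sum_{h=1}^H f_{h1}(x_1)\cdots f_{hN}(x_N).
\end{equation}
We take Eqn.~(\ref{eq:F}) as the definition of a sum over $H$ histories, with \textit{arbitrary} complex functions $f_{hj}$. They need not be linear or even continuous, so any kind of source, particle or local device is covered.

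Such a sum reproduces $\psi$ if $|F|^2$ is a constant $p>0$ times the Born probability. After absorbing $p$ and the lengths $|x_j|$ into the $f_{hj}$, this condition reads
\begin{equation}\label{eq:mod}
F\,\overline F=\Psi\,\overline\Psi .
\end{equation}
We will only assume Eqn.~(\ref{eq:mod}) for $x_j$ in some nonempty open sets $S_j$. The goal is to deduce that $H\ge\rho(\psi)$.

\subsection{Counting the Histories}\label{sec:count}

The idea is to read Eqn.~(\ref{eq:mod}) as two factorizations of one element of a ring. Tensor products are over $\C$ unless marked otherwise. We use the standard fact that a tensor product of integral domains over $\C$ is again a domain. We write $F\succeq\chi$ if linear maps on the separate tensor factors can send $F$ to $\chi$. This implies $\rk F\ge\rk\chi$. In particular, the rank of a tensor does not change when its factor spaces are enlarged.

\textbf{1. Restricting the settings.} Consider the map
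\[
x_j\mapsto\big(x_j,\overline{x_j},f_{1j},\overline{f_{1j}},\dots,f_{Hj},\overline{f_{Hj}}\big)
\]
on $S_j$. The Zariski closure of its image has finitely many irreducible components, and the image points in each component are dense in it. No nonzero polynomial in $x_j,\overline{x_j}$ vanishes on all of $S_j$. Taking products of polynomials shows that the same is true of the preimage $P_j$ of at least one component.

Let $\B_j$ be the algebra of functions on $P_j$ generated by the entries of this map. It is the coordinate ring of that component, and hence a finitely generated domain. It is closed under complex conjugation, and the entries of $x_j$ and $\overline{x_j}$ are algebraically independent in it. Elements of the domain $\B_1\otimes\dots\otimes\B_N$ are determined by their values on $P_1\times\dots\times P_N$. Eqn.~(\ref{eq:mod}) therefore holds in this domain, where $\rk F\le H$ and $\rk\Psi=\rk\psi$.

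\textbf{2. Separating the blocks.} A theorem of Rosenlicht \cite{Rosenlicht} says that an invertible regular function on a product of irreducible complex varieties is a product of functions on the factors. Applying it to finitely generated subalgebras gives the following form.
\begin{quote}
(U) In a tensor product of fields containing $\C$, the units (invertible elements) are exactly the nonzero product tensors.
\end{quote}
Let $\B^{(i)}$ be the tensor product of the $\B_j$ in block $i$, and let $\Psi_i$ be the form belonging to $\psi_i$. Since $F\overline F=\prod_i\Psi_i\overline{\Psi_i}$, the element $F$ is a unit of $\bigotimes_i\Frac\B^{(i)}$. By (U), $F=F_1\cdots F_m$ with $F_i\in\B^{(i)}$. Equal product tensors have proportional factors, so after rescaling, $F_i\overline{F_i}=\Psi_i\overline{\Psi_i}$ for each $i$.

It now suffices to show that $F_i\succeq\psi_i$ or $F_i\succeq\psi_i^*$, since this gives $H\ge\rk F\ge\rho(\psi)$. We drop the index $i$ and consider a single block of $n$ parties.

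\textbf{3. The simplest blocks.} If $n=1$, then $F\neq0$ and so $F\succeq\psi$. If $n\ge2$, neither $F$ nor $\overline F$ is a product. Otherwise both would be products, and $\Psi$ would divide a unit of $\bigotimes_j\Frac\B_j$. It would then be a product by (U), although $\psi$ is entangled. For $n=2$ and $\rk\psi=2$ this is enough, because a matrix of rank at least two can be mapped to any matrix of rank two.

\textbf{4. All other blocks.} The remaining cases rest on the following statement, which is proved in Appendix A.

\medskip
\noindent\textbf{Lemma.} \textit{Let $\psi$ be a genuinely entangled state of $n$ parties. There are fields $\K_j\supseteq\B_j$ such that the following holds in $\A=\K_1\otimes\dots\otimes\K_n$.}

\textit{(a) If $\rk\psi\ge3$, then $\Psi$ and $\overline\Psi$ are prime.}

\textit{(b) If $\rk\psi=2$ and $n\ge3$, then $\Psi\overline\Psi$ is a unit times a product of primes of the forms $1-\zeta\mu$ and $1-\zeta\nu$, where the $\zeta$ are roots of unity. Here $\mu=u_1\cdots u_n$ and $\nu=w_1\cdots w_n$, with $u_j,w_j\in\K_j$ algebraically independent.}
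\medskip

In case (a), Eqn.~(\ref{eq:mod}) equates a product of two non-units with a product of two primes. Together with (U), this forces
\begin{equation}\label{eq:rigid}
F=g_1\cdots g_n\,\Psi\qquad\text{or}\qquad F=g_1\cdots g_n\,\overline\Psi ,
\end{equation}
for some nonzero $g_j\in\K_j$. In the first case the elements $g_jx_{j,b}$ are linearly independent, and mapping them to the basis vectors $\ket b$ shows that $F\succeq\psi$. In the second case $F\succeq\psi^*$ in the same way.

In case (b), $F$ is a unit times a nonempty product of the listed primes. Expanding this product gives
\begin{equation}
F=\sum_{a,b}\lambda_{ab}\prod_{j=1}^n g_j\,u_j^a\,w_j^b ,
\end{equation}
with at least two nonzero coefficients $\lambda_{ab}$. For each $j$ the elements $g_ju_j^aw_j^b$ are linearly independent. Local maps can therefore send two of the terms to the two terms of $\psi$, and the others to zero. Hence $F\succeq\psi$, which completes the proof of the main result.

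\subsection{Uniqueness of the Amplitude}\label{sec:unique}

Eqn.~(\ref{eq:rigid}) has a further consequence. Let $\psi$ be genuinely entangled with rank at least three, and suppose the $f_{hj}$ are real-analytic on connected open sets $S_j$. Such functions already form a domain, so we can take $P_j=S_j$.

Apply linear functionals to all tensor factors of Eqn.~(\ref{eq:rigid}) except the $j$th. This shows that $g_j$ times some nonzero linear form in $x_j$ (or in $\overline{x_j}$) lies in $\B_j$. Thus $g_j$ is an ordinary function away from one hyperplane. Eqn.~(\ref{eq:mod}) gives $\prod_j|g_j|=1$, so each $|g_j|$ is constant. Away from these hyperplanes, then,
\begin{equation}\label{eq:unique}
F=e^{i\sum_j\theta_j(x_j)}\,\Psi\qquad\text{or}\qquad F=e^{i\sum_j\theta_j(x_j)}\,\overline\Psi ,
\end{equation}
with real $\theta_j$. The probabilities determine the amplitude up to local phases and conjugation, much as in Wigner's theorem on symmetries.

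The condition on the rank is necessary. A genuinely entangled state of rank two has
\begin{equation}\label{eq:rank2}
\Psi=a_1\cdots a_N\,(1-y_1\cdots y_N),\qquad y_j=b_j/a_j,
\end{equation}
where $a_j,b_j$ are independent linear forms in $x_j$. On small open sets choose analytic square roots, and put $\mu=\prod_j\sqrt{y_j}$. Then $F=a_1\cdots a_N(1-\mu)(1+\overline\mu)$ satisfies Eqn.~(\ref{eq:mod}). Its four terms are linearly independent at every party, so it has rank four and cannot have the form (\ref{eq:unique}).

\section{Examples: W, Triangle and Typical States}\label{sec:ex}

\subsection{W States}

The $N$-qubit W state is the equal superposition of the $N$ basis states containing a single $\ket1$. It has rank $N$ (see, \textit{e.g.}, \cite{EB,BFZ}), and so it needs exactly $N$ histories. In the geometry one sets $c_r=N^{-1/2}$, with $\ket{\varphi_{rj}}=\ket1$ for $j=r$ and $\ket0$ otherwise. Two independent three-qubit W states have joint rank eight \cite{CF}. They therefore need eight histories, one fewer than the nine obtained by running two separate experiments.

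\subsection{The Triangle Network}

Three Bell pairs shared around a triangle form the state $8^{-1/2}\sum_{a,b,c}\ket{ab}\ket{bc}\ket{ca}$. A joint measurement at a corner is a local measurement with $d_j=4$. In the geometry of \cite{WL} the three sources have eight emission patterns, all of which contribute for general settings.

This state is the tensor for multiplying $2\times2$ matrices \cite{CDS}, whose rank is seven \cite{Strassen,Winograd}. Seven histories per outcome are therefore necessary and sufficient for arbitrary joint measurements. In our geometry each corner receives a single photon, so no nonlinear measurement is needed.

\subsection{Typical States}

For $N\ge5$, almost every $N$-qubit state is genuinely entangled and has rank $\lceil2^N/(N+1)\rceil$ \cite{CGG}. This is then its exact number of histories. No state has more than twice this rank \cite{BT}, so $O(2^N)$ sources and optical elements always suffice.

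The device of Section \ref{sec:device} is needed to reach this number. Suppose instead that one photon enters each of $N$ two-input devices of the type used in \cite{TW}. Local measurements determine a state, so the amplitudes at these inputs must be proportional to the coefficients of $\psi$ in the chosen local bases. Each nonzero coefficient requires its own history. Vectors with at most $H$ nonzero coefficients in some local bases form a set of real dimension at most $2H+2N$. Almost every state would therefore need $H\ge2^N-N$, about $N$ times the optimum.

Tolerating errors does not remove the exponential growth. Appendix B shows that a random state requires at least of order $2^N/(N\ln N)$ histories, even to approximate its probabilities to a fixed accuracy.

\section{Discussion}\label{sec:disc}

\subsection{Summary}

Section \ref{sec:N} converted any expansion of a pure state into product vectors into an optical geometry with one history per term. This settles the $N$-qubit problem posed in \cite{TW}, and covers higher-dimensional systems as well. Section \ref{sec:short} showed that the best such geometry, with $\rho(\psi)$ histories per outcome, is optimal among all sums with local amplitude factors. The entangled states treated in \cite{TW} have $\rho=2$. Among genuinely entangled states, this is also the only case in which the uniqueness property (\ref{eq:unique}) fails.

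\subsection{Analysis}

The geometry is meant as a spacetime account of the correlations, and it would be an inefficient experiment. The acceptance probability (\ref{eq:p}) is small. Unlike the GHZ geometry of \cite{TW}, it also uses post-selection inside the measurement devices. Section \ref{sec:device} shows that this loss acts as a fixed filter, so the settings cannot bias the accepted sample.

The lower bound assumes that the histories form a fixed finite list, that their amplitudes factor as in Eqn.~(\ref{eq:F}), and that $p$ is independent of the settings. The last assumption holds automatically when there is no post-selection, or when acceptance is decided before the settings are chosen. It can fail in a model whose normalization depends jointly on all of the settings. We have not determined whether such a model could use fewer histories.

Finding a shortest expansion is a hard computational problem in general \cite{Hastad}. This does not prevent one from building a geometry, since the construction accepts any expansion, including the one in the computational basis.

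\subsection{Potential Applications}

Programs that seek an ``all at once'' reformulation of quantum theory \cite{WA} might try to simplify the path integral by changing the weights of its histories. The above results limit this strategy. Under the three assumptions just listed, no change of the local rules can shorten the sum below $\rho(\psi)$. For genuinely entangled states of rank at least three, analytic rules cannot even change its value, apart from the freedom in Eqn.~(\ref{eq:unique}). A more economical account would have to give up one of those assumptions, or else the rule that amplitudes are added and then squared.

Mixed states are a natural next step. They can already be represented by sending a purifying system to an extra device and ignoring its outcome. Their probabilities are sums of several squared moduli, however, so the factorization argument does not apply, and the least number of histories remains to be found.

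\section*{Appendix A: Prime Factors of the Amplitude}

Here we prove the Lemma of Section \ref{sec:count}. The plan is to bound the number of prime factors of $\Psi$ by the degree of a covering of the projective line. We then show that this covering can only branch at values where a measurement on the last party leaves the others in a product state.

\textbf{1. The fields.} Extend the entries of $x_j,\overline{x_j}$ to a transcendence basis of $\Frac\B_j$, and call its members the variables of party $j$. Let $\K_j^0$ be the field of rational functions in these variables. Let $\K_j$ be a finite Galois extension of $\K^0_j$ containing $\B_j$. We argue for $\Psi$. The same argument applies to $\overline\Psi$, which is the form of $\psi^*$ in the variables $\overline{x_j}$.

The polynomial $\Psi$ is irreducible, since a factorization of a multilinear form divides the parties into two groups. After a linear change of $x_n$ we can write
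\begin{equation}
\Psi=x_{n,1}\alpha_1+\dots+x_{n,d}\,\alpha_d,\qquad d\ge2,
\end{equation}
where the $\alpha_i$ are linearly independent multilinear forms in $x_1,\dots,x_{n-1}$. Put $t=x_{n,2}/x_{n,1}$, and $z_i=x_{n,i}/x_{n,1}$ for $3\le i\le d$. Then $\K_n^0=k(t)$, where $k=\C(Z)$ and $Z$ is a set of independent variables containing the $z_i$. In this notation
\begin{equation}
\Psi=x_{n,1}(\alpha+t\beta),\qquad \alpha=\alpha_1+\sum_{i\ge3}z_i\alpha_i,\qquad\beta=\alpha_2 .
\end{equation}

Let $L_0$ be the field of rational functions in the variables of the first $n-1$ parties, and let $L=\Frac(\K_1\otimes\dots\otimes\K_{n-1})$. Put $M_0=L_0(Z)$ and $M=L(Z)$. The extension $M/M_0$ is finite and Galois, being a compositum of such extensions. We embed $k(t)$ in $M_0$ by solving $\Psi=0$, so that $t=-\alpha/\beta$. Let $\Omega$ be the set of elements of $M$ that are algebraic over $k(t)$.

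The ratio $-\alpha/\beta$ is a nonconstant fractional-linear function of some variable of $L_0$, and so $t$ can replace that variable as a generator. Hence $M_0$ is purely transcendental over $k(t)$, and $\Omega\cap M_0=k(t)$. The finite group $\mathrm{Gal}(M/M_0)$ thus acts on $\Omega$ with fixed field $k(t)$. It follows that $\Omega/k(t)$ is a finite Galois extension. Its degree $q$ does not depend on the choice of the extension $\K_n$.

\textbf{2. At most $q$ factors.} The ring $\A_0=\bigotimes_j\K_j^0$ is obtained from a polynomial ring by inverting the nonzero single-party polynomials. Since $\Psi$ is irreducible and involves several parties, it is prime in $\A_0$. The fraction field of $\A_0/\Psi\A_0$ is $M_0$. Because $\A$ is a free $\A_0$-module, $\A/\Psi\A$ is free over $\A_0/\Psi\A_0$. It therefore embeds in
\begin{equation}
\A\otimes_{\A_0}M_0=M\otimes_{k(t)}\K_n=M[X]/(G),
\end{equation}
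where $G$ is the minimal polynomial of a primitive element of $\K_n$ over $k(t)$.

This last ring is a product of fields, one for each irreducible factor of $G$ over $M$. The coefficients of the monic factors are algebraic over $k(t)$, so they lie in $\Omega$. The number of factors is thus the number of fields making up $\Omega\otimes_{k(t)}\K_n$, an algebra of dimension $q$ over $\K_n$. We conclude that
\begin{equation}\label{eq:embed}
\A/\Psi\A\ \text{ embeds in a product of at most $q$ fields.}
\end{equation}

\textbf{3. The branch points.} Let $\hat k$ be an algebraic closure of $k$, and let a hat denote extension of the constants from $k$ to $\hat k$. Then $\hat M=\Frac(L\otimes\hat k)$ is a field, and its subfield $\hat\Omega$ is Galois of degree $q$ over $\hat k(t)$. Define the \textit{slice} at $a\in\hat k$ to be $\alpha+a\beta$, and the slice at $a=\infty$ to be $\beta$. We claim that if $\hat\Omega$ is ramified over $t=a$, then the slice at $a$ is a $\hat k$-multiple of a product of complex linear forms.

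Note first that irreducible complex polynomials stay irreducible over $\hat k$. A common irreducible factor of $\alpha$ and $\beta$ over $\hat k$ could therefore be taken to be complex. It would divide every $\alpha_i$, contradicting the irreducibility of $\Psi$. So $\alpha$ and $\beta$ are coprime.

Suppose the slice at $a$ is not of the claimed form. It then has an irreducible factor $\pi$ which is not a multiple of any complex single-party polynomial. Let $v$ be the valuation of $\hat M_0$ that counts powers of $\pi$. By multilinearity $\pi$ divides the slice only once, so coprimality gives $v(t-a)=1$. (For $a=\infty$, read $1/t$ in place of $t-a$.)

The valuation $v$ is zero on all nonzero elements of $\K_j^0$ for $j<n$. But $\hat M$ is generated over $\hat M_0$ by roots of monic separable polynomials over these fields. Their nonzero coefficients and their discriminants have valuation zero, so $v$ is unramified in $\hat M$. An extension of $v$ to $\hat M$ therefore takes integer values, and still has $v(t-a)=1$. Its restriction to $\hat\Omega$ is an unramified place over $a$. Since $\hat\Omega/\hat k(t)$ is Galois, every place over $a$ is unramified. This proves the claim.

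If $b$ is the number of branch points and $g$ is the genus of $\hat\Omega$, the Riemann--Hurwitz formula gives
\begin{equation}\label{eq:RH}
-2\le 2g-2\le-2q+b\,(q-1).
\end{equation}

\textbf{4. Rank at least three.} If a slice is a multiple of a complex form, its coefficients in the basis $\alpha_i$ must have complex ratios. For $d\ge3$, every finite slice has coefficients $1$ and $z_3$, so only $a=\infty$ can be a branch point. For $d=2$, two branch points would give two product forms spanning the same space as $\alpha_1,\alpha_2$, and then $\psi$ would have rank two.

Hence $b\le1$ whenever $\rk\psi\ge3$, and Eqn.~(\ref{eq:RH}) forces $q=1$. By (\ref{eq:embed}), $\A/\Psi\A$ is a domain. This proves part (a).

\textbf{5. Rank two.} Let $n\ge3$, and write $\Psi$ as in Eqn.~(\ref{eq:rank2}). Take $x_{n,1}=a_n$ and $x_{n,2}=b_n$, so that $t=1/(y_1\cdots y_{n-1})$ in $M_0$. The only product slices are those at $0$ and $\infty$. By Eqn.~(\ref{eq:RH}), either $q=1$, or the covering has genus zero and is totally ramified at both points. In either case $t$ has a $q$th root in $\hat\Omega$.

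Now $L$ is algebraically closed in $\hat M$, because $L'\otimes\hat k$ is a domain for every finite extension $L'$ of $L$. Therefore $y_1\cdots y_{n-1}=u^q$ for some $u\in L$. The ring $\K_1\otimes\dots\otimes\K_{n-1}$ is integrally closed, being a localization of the coordinate ring of a smooth variety. It thus contains both $u$ and $1/u$. By (U), $u=u_1\cdots u_{n-1}$, with $u_j^q$ proportional to $y_j$.

Since $q$ does not depend on $\K_n$, we may choose $\K_n$ to contain a $q$th root $u_n$ of $y_n$. With $\mu=u_1\cdots u_n$,
\begin{equation}
\Psi=a_1\cdots a_n\prod_{\zeta^q=1}(1-\zeta\mu).
\end{equation}
Each factor $1-\zeta\mu$ has rank two, so it is not a unit. Any two of them generate the unit ideal. By the Chinese remainder theorem, $\A/\Psi\A$ is the product of the $q$ nonzero rings $\A/(1-\zeta\mu)$. The corresponding $q$ orthogonal idempotents must occupy one field each in (\ref{eq:embed}). Each of these rings is then a domain, so each $1-\zeta\mu$ is prime.

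The same argument factors $\overline\Psi$ in terms of $\nu=w_1\cdots w_n$, where a power of $w_j$ is proportional to $\overline{y_j}$. We choose $\K_n$ to contain $w_n$ as well. Since $y_j$ and $\overline{y_j}$ are algebraically independent, so are $u_j$ and $w_j$. This proves part (b).

\section*{Appendix B: Approximate Probabilities}

Let $\psi$ be a uniformly random $N$-qubit state, and put $D=2^N$. Restrict each device to the two settings $\ket{e^j_1}=\ket{b_j}$ with $b_j\in\{0,1\}$, so that $F(b)=\sum_h\prod_jf_{hj}(b_j)$. We show that, with probability tending to one as $N\to\infty$, every such sum with $H\le D/(4000N\ln N)$ obeys
\begin{equation}\label{eq:approx}
\sum_b\Big||F(b)|^2-|\psi_b|^2\Big|\ge\frac15 .
\end{equation}
The method is the usual counting of sign patterns. Warren's theorem \cite{Warren} states that $m$ real polynomials of degree at most $\delta$, in $\ell\le m$ variables, take at most $(4e\delta m/\ell)^\ell$ patterns of nonzero signs.

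We may take $H$ as large as allowed. Divide the strings into $m=D/2$ pairs $(b,b')$. The differences $|F(b)|^2-|F(b')|^2$ are nonzero polynomials of degree $2N$ in $\ell=4NH$ real variables. By continuity it suffices to treat points where none of them vanishes. By Warren's theorem their signs $\tau_i$ form at most $\exp[(0.001+o(1))D]$ patterns.

For the $i$th pair write $|\psi_b|^2-|\psi_{b'}|^2=\sigma_i\gamma_i$, with $\sigma_i=\pm1$ and $\gamma_i\ge0$. By symmetry, the $\sigma_i$ are independent fair signs, independent of the $\gamma_i$. The $|\psi_b|^2$ are distributed as independent unit exponential variables divided by their sum, and the absolute difference of two such exponentials is again a unit exponential. The law of large numbers gives $\sum\gamma_i\to1/2$ and $D\sum\gamma_i^2\to1$ in probability. We may therefore condition on gaps with $\sum\gamma_i\ge0.48$ and $\sum\gamma_i^2\le2/D$.

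The left side of Eqn.~(\ref{eq:approx}) is at least the sum of the $\gamma_i$ over the pairs with $\tau_i\ne\sigma_i$. For a fixed pattern $\tau$ this sum has mean at least $0.24$. By Hoeffding's inequality, it falls below $0.2$ with probability at most
\[
\exp\Big[-2(0.04)^2\Big/\sum\gamma_i^2\Big]\le\exp(-0.0016D).
\]
Multiplying by the number of patterns leaves a probability that tends to zero, which proves Eqn.~(\ref{eq:approx}).

\end{document}
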